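# A short proof of Gallauer's theorem on the spectrum of filtered modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallauer proved that the tensor triangular spectrum of perfect filtered complexes over a commutative ring $R$ is the homogeneous spectrum of $R[\beta]$. We give a direct proof that treats all rings and all primes at once. It rests on one explicit null-homotopy, which exists because a product of $n+1$ exterior variables chosen from $n$ is zero. The proof does not use the Hopkins–Neeman–Thomason theorem, which comes out as a special case.

## 1. Introduction

Let $R$ be a commutative ring. Let $\mathcal D^{\rm perf}_{\rm fil}(R)$ be the tensor triangulated category of compact objects in the derived category of filtered $R$-modules. Write $R(j)$ for $R$ placed in filtration degree $j$, and $\beta\colon R(0)\to R(1)$ for the map given by the identity of $R$.

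**Theorem A** (Gallauer [G, Theorem 4.1]). *The graded ring $\bigoplus_j\operatorname{Hom}(R(0),R(j))$ is the polynomial ring $R[\beta]$, and Balmer's comparison map*
$$\rho\colon \operatorname{Spec}\mathcal D^{\rm perf}_{\rm fil}(R)\longrightarrow \operatorname{Spec}^{\rm h}R[\beta]$$
*is an isomorphism of locally ringed spaces.*

By the Rees construction (§6), this is the case $A=R[\beta]$ of the following statement.

**Theorem B.** *Let $A$ be a commutative ring with a $\mathbb Z$-grading. Let $\mathcal T$ be the homotopy category of bounded complexes of finitely generated projective graded $A$-modules. Then $\rho\colon\operatorname{Spec}\mathcal T\to\operatorname{Spec}^{\rm h}A$ is an isomorphism of locally ringed spaces.*

### Previous proofs

I know of three routes to Theorem A.

1. Gallauer's first proof quotes the homeomorphism in Theorem B from Dell'Ambrogio and Stevenson. They prove it for noetherian rings through a support theory on the unbounded derived category [DS1], and then reduce the general case to the noetherian one [DS2]. Their theorem, which allows more general gradings, is still the reference in recent work such as [ScSp].
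2. Gallauer's second proof starts from the Hopkins–Neeman–Thomason theorem $\operatorname{Spc}\mathcal D^{\rm perf}(R)=\operatorname{Spec}R$ [H, N, T]. It then uses central localization, two surjectivity theorems of Balmer [B3], induction on Krull dimension, a separate analysis over a field, and continuity of spectra.
3. Aoki [A] uses $\infty$-categories and lattices to show, for general coefficient categories, that passing to filtered objects multiplies the spectrum by the Sierpiński space. Combined with the Hopkins–Neeman–Thomason theorem, this gives the space in Theorem A.

For the ungraded theorem needed in routes 2 and 3, Kock and Pitsch [KP] gave a proof without noetherian approximation. It uses Koszul complexes, localizing subcategories and Bousfield localization in the unbounded derived category.

### What is new

The theorems are known, and the contribution is the proof. Each route above relies on an earlier computation of a spectrum. We replace that input, together with all the reduction steps, by the explicit homotopy in Lemma 1. There is no noetherian reduction, no induction on dimension, no separate treatment of the loci $\beta=0$ and $\beta\ne0$, and no lifting of specializations.

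The homeomorphism is proved in §§3–4. Beyond the definition of $\rho$, it needs only Verdier quotients, Nakayama's lemma and linear algebra over a field. The structure sheaves are compared directly in §5. The translation to filtered modules in §6 uses standard facts about resolutions. No result of [G] is used.

Several ideas are borrowed. Passing from tensor nilpotence to thick ideals through a duality triangle goes back to Hopkins, Neeman and Thomason; see also [B3]. Koszul complexes serve as perfect substitutes for quotient rings in [DG] and [KP]. In that spirit, Lemma 1 could also be deduced by filtering the Koszul complex by its cohomology. Our computation is closer to [G, Proposition 6.1], which treats a chain map divisible by a nilpotent element of the ring. Here the exterior variables supply the nilpotence, so no hypothesis on the ring elements is needed.

## 2. Notation

In §§2–5, $A$ and $\mathcal T$ are as in Theorem B, and $\otimes=\otimes_A$.

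We call the internal grading *weight* and the cohomological grading *degree*. Signs depend only on degrees. The weight of a homogeneous element $a$ is $|a|$, and $M(j)_m=M_{m+j}$. Differentials, chain maps and homotopies preserve weight.

The unit of $\mathcal T$ is $A$, and the dual of $X$ is $X^\vee=\operatorname{Hom}_A(X,A)$. A cycle $y\in Y^0$ of weight $j$ is the same thing as a chain map $y\colon A\to Y(j)$, and
$$\operatorname{Hom}_{\mathcal T}(A,Y(j))=H^0(Y)_j. \tag{1}$$
In particular, $\bigoplus_j\operatorname{Hom}_{\mathcal T}(A,A(j))=A$ as a graded ring. For homogeneous $a\in A$, let $C(a)$ be the cone of $a\colon A\to A(|a|)$.

A *prime* of $\mathcal T$ is a proper thick tensor ideal $\mathcal P$ such that $X\otimes Y\in\mathcal P$ implies $X\in\mathcal P$ or $Y\in\mathcal P$. The primes form a space $\operatorname{Spc}\mathcal T$, in which the sets
$$\operatorname{supp}X=\{\mathcal P: X\notin\mathcal P\}$$
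are a basis of closed sets [B1].

The space $\operatorname{Spec}^{\rm h}A$ consists of the homogeneous prime ideals of $A$, with the Zariski topology. The comparison map [B2, §5] is the continuous map $\rho\colon\operatorname{Spc}\mathcal T\to\operatorname{Spec}^{\rm h}A$ characterized by
$$a\in\rho(\mathcal P)\iff C(a)\notin\mathcal P\qquad(a\text{ homogeneous}). \tag{2}$$

Call a morphism *invertible modulo $\mathcal P$* if its cone lies in $\mathcal P$. Equivalently, it becomes invertible in the Verdier quotient $\mathcal T/\mathcal P$. Such morphisms are closed under composition and tensor product. If a zero morphism $X\to Y$ is invertible modulo $\mathcal P$, then $X\in\mathcal P$, because the cone is $Y\oplus X[1]$.

## 3. The homotopy

Let $a_1,\dots,a_n\in A$ be homogeneous. Their Koszul complex $K$ is the exterior algebra over $A$ on generators $e_1,\dots,e_n$, where $e_i$ has degree $-1$ and weight $|a_i|$, and $de_i=a_i$. As a complex, $K$ is a twist of $C(a_1)\otimes\dots\otimes C(a_n)$. For $n=0$ it is $A$.

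**Lemma 1.** *Let $Y\in\mathcal T$, and let $y=\sum_{i=1}^n a_iy_i$ be a cycle, with $y_i\in Y^0$ of weight $-|a_i|$. Then*
$$\mathrm{id}_K\otimes y^{\otimes(n+1)}\colon K\longrightarrow K\otimes Y^{\otimes(n+1)}$$
*is null-homotopic.*

The elements $y_i$ are not assumed to be cycles.

*Proof.* Compute in the differential graded algebra $\bigoplus_{r\ge0}K\otimes Y^{\otimes r}$, the tensor product of $K$ with the tensor algebra of $Y$. Put
$$u=\sum_i e_i\,y_i,\qquad z=\sum_i e_i\,dy_i .$$
Then $du=y-z$, so $z$ is a cycle of degree $0$, as is $y$. Every term of $z^{n+1}$ contains some $e_i$ twice, so $z^{n+1}=0$. Hence
$$w=\sum_{j=0}^n y^j\,u\,z^{n-j}\quad\text{satisfies}\quad dw=\sum_{j=0}^n y^j(y-z)z^{n-j}=y^{n+1}-z^{n+1}=y^{n+1}.$$
The element $w$ lies in $K\otimes Y^{\otimes(n+1)}$ and has degree $-1$ and weight $0$. For $c\in K$, set $h(c)=(-1)^{\deg c}\,cw$. The Leibniz rule gives $(dh+hd)(c)=c\,dw=c\,y^{n+1}$. ∎

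## 4. The homeomorphism

For $\mathfrak p\in\operatorname{Spec}^{\rm h}A$, let $A_{\mathfrak p}$ be the ordinary, ungraded localization, and let $k(\mathfrak p)$ be its residue field. Define
$$\mathcal P(\mathfrak p)=\{X\in\mathcal T: X\otimes k(\mathfrak p)\text{ is exact}\}.$$
This is a prime, by the Künneth formula over a field. The complex $C(a)\otimes k(\mathfrak p)$ is exact if and only if $a\notin\mathfrak p$. So (2) gives
$$\rho(\mathcal P(\mathfrak p))=\mathfrak p. \tag{3}$$

To show that there are no other primes, we first clear denominators. For $X\in\mathcal T$, let $I_X\subset A$ be the annihilator of the class of $\mathrm{id}_X$ in the graded module $H^0\operatorname{Hom}_A(X,X)$. It is a homogeneous ideal.

**Lemma 2.** *Let $X,Y\in\mathcal T$ and $\mathfrak p\in\operatorname{Spec}^{\rm h}A$.*

(a) *$X\in\mathcal P(\mathfrak p)$ if and only if $I_X$ contains a homogeneous $s\notin\mathfrak p$.*

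(b) *If a homogeneous $y\in Y^0$ becomes a boundary in $Y\otimes k(\mathfrak p)$, then $sy\in dY^{-1}+\mathfrak pY^0$ for some homogeneous $s\notin\mathfrak p$.*

*Proof.* Suppose a homogeneous element of a graded module $M$ vanishes in $M_{\mathfrak p}$. Its annihilator is then a homogeneous ideal not contained in $\mathfrak p$, so the element is killed by a homogeneous $s\notin\mathfrak p$.

For (b), apply this remark to the class of $y$ in $M=Y^0/(dY^{-1}+\mathfrak pY^0)$.

In (a), the condition is sufficient because $s$ is invertible in $k(\mathfrak p)$. Conversely, suppose that $X\otimes k(\mathfrak p)$ is exact. By Nakayama's lemma, the differential into the top term of $X_{\mathfrak p}$ is surjective, hence split. Splitting off a contractible two-term complex and repeating shows that $X_{\mathfrak p}$ is contractible. Now apply the remark to the class of $\mathrm{id}_X$ in $H^0\operatorname{Hom}_A(X,X)$, whose formation commutes with localization. ∎

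**Proposition 3.** *If $\mathcal P$ is a prime of $\mathcal T$ and $\mathfrak p=\rho(\mathcal P)$, then $\mathcal P=\mathcal P(\mathfrak p)$.*

*Proof.* By (2), multiplication by a homogeneous $s\notin\mathfrak p$ on any object is invertible modulo $\mathcal P$.

Let $X\in\mathcal P(\mathfrak p)$. By Lemma 2(a), one such map $s\colon X\to X(|s|)$ is zero. Hence $X\in\mathcal P$.

Conversely, let $X\in\mathcal P$, and suppose that $X\otimes k(\mathfrak p)$ is not exact. Complete the evaluation map to an exact triangle
$$X^\vee\otimes X\xrightarrow{\ \mathrm{ev}\ }A\xrightarrow{\ y\ }Y\longrightarrow (X^\vee\otimes X)[1].$$
Since $X\in\mathcal P$, the map $y$ is invertible modulo $\mathcal P$.

Over the field $k(\mathfrak p)$, evaluation is surjective on $H^0$: pair a nonzero cohomology class of $X\otimes k(\mathfrak p)$ with a dual class. So the cycle $y$ becomes a boundary in $Y\otimes k(\mathfrak p)$. By Lemma 2(b), there is a homogeneous $s\notin\mathfrak p$ with
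$$sy=dv+y',\qquad y'=\sum_{i=1}^n a_iy_i,\qquad a_i\in\mathfrak p .$$
Taking components of weight $|s|$, we may assume that $v$ has weight $|s|$, that each $a_i$ is homogeneous, and that $y_i$ has weight $|s|-|a_i|$.

The chain map $y'\colon A\to Y(|s|)$ is homotopic to $sy$, so it is invertible modulo $\mathcal P$. Let $K$ be the Koszul complex of $a_1,\dots,a_n$. Then $\mathrm{id}_K\otimes (y')^{\otimes(n+1)}$ is invertible modulo $\mathcal P$. It is also zero, by Lemma 1 applied to $Y(|s|)$. Hence $K\in\mathcal P$.

But $a_i\in\mathfrak p$, so no $C(a_i)$ lies in $\mathcal P$, by (2). Since $\mathcal P$ is proper and prime, $K\notin\mathcal P$. This is a contradiction. ∎

By (3) and Proposition 3, the continuous map $\rho$ is bijective, with inverse $\mathfrak p\mapsto\mathcal P(\mathfrak p)$. By Lemma 2(a), it sends the basic closed set $\operatorname{supp}X$ to the closed set $V(I_X)$. **Thus $\rho$ is a homeomorphism.**

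## 5. The structure sheaves

That $\rho$ is now an isomorphism of locally ringed spaces is a formal fact [B2, 6.11]. We include a direct check.

Recall the definitions from [B2, §6]. For a quasi-compact open $U\subset\operatorname{Spc}\mathcal T$, put
$$\mathcal J_U=\bigcap_{\mathcal P\in U}\mathcal P,\qquad E(U)=\bigoplus_j\operatorname{Hom}_{\mathcal T/\mathcal J_U}(A,A(j)).$$
The graded structure sheaf of $\operatorname{Spc}\mathcal T$ is the sheaf associated with $E$. That of $\operatorname{Spec}^{\rm h}A$ is associated with $D(s)\mapsto A[1/s]$, for $s$ homogeneous. The ungraded structure sheaves are the parts of weight $0$.

For $U=\rho^{-1}D(s)$ we have $C(s)\in\mathcal J_U$. So $A\to E(U)$ extends to a ring map
$$\theta_s\colon A[1/s]\to E(U).$$
These maps define $\rho$ on sheaves. The sets $D(s)$ form a basis, so it suffices to show that each $\theta_s$ is bijective.

If $X\in\mathcal J_U$, then $V(I_X)\subset V(s)$ by §4. The radical of a homogeneous ideal is the intersection of the homogeneous primes containing it, so $I_X$ contains a power of $s$. Hence $H^*(X)[1/s]=0$. The cohomological functor $H^0(-)[1/s]$ therefore factors through $\mathcal T/\mathcal J_U$.

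*Injectivity.* If $a\colon A\to A(|a|)$ vanishes in $\mathcal T/\mathcal J_U$, then applying this functor gives $a=0$ in $A[1/s]$.

*Surjectivity.* A morphism $A\to A(j)$ in the quotient is a fraction $gt^{-1}$, where $t\colon W\to A$ has cone in $\mathcal J_U$ and $g\colon W\to A(j)$. The map $H^0(t)[1/s]$ is bijective. So for some $m\ge0$ there is a class $x\in H^0(W)$ of weight $m|s|$ with $t(x)=s^m$. View $x$ as a morphism $A(-m|s|)\to W$. Then $(gt^{-1})\circ s^m=gx$, and by (1) this is multiplication by some $b\in A$. Thus $gt^{-1}=\theta_s(b/s^m)$.

This proves Theorem B, for both the graded and the ungraded structure sheaves. ∎

Taking $A=R$ concentrated in weight $0$, or simply deleting the weights from §§2–5, the same proof gives $\operatorname{Spec}\mathcal D^{\rm perf}(R)\cong\operatorname{Spec}R$.

## 6. Filtered modules

It remains to recall the standard Rees dictionary [S, SS].

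A filtered $R$-module is a module $M$ with a decreasing exhaustive filtration $(F^mM)_{m\in\mathbb Z}$. A complex of filtered modules is *strictly exact* when each complex $F^m$ is exact. The filtered derived category is the homotopy category of complexes modulo the strictly exact ones, with the left derived tensor product.

Let $A=R[\beta]$ with $|\beta|=1$. Send $M$ to the graded $A$-module that has $F^{-m}M$ in weight $m$, with $\beta$ acting by the inclusions. This identifies filtered modules with the graded $A$-modules on which $\beta$ is injective. Under this identification:

- $R(j)$ is $A(j)$, and the morphism $\beta$ is multiplication by $\beta$;
- a complex is strictly exact if and only if it is exact as a complex of $A$-modules;
- the filtered tensor product is $\otimes_A$ modulo $\beta$-power torsion.

We use two standard facts about graded modules.

1. Every complex receives a quasi-isomorphism from a K-projective complex with graded free terms [K, §3.1]. Here *K-projective* means that every map to an exact complex is null-homotopic.
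2. The compact objects of the derived category form the thick subcategory generated by the $A(j)$ [K, §5.3]. This subcategory is $\mathcal T$, since $\mathcal T$ is idempotent complete [BS, Theorem 2.8].

*Proof of Theorem A.* Let $\mathcal F$ be the homotopy category of K-projective complexes with graded free terms. Since $\beta$ is injective on free modules, $\mathcal F$ is a full subcategory of the homotopy category of filtered modules, as well as that of all graded modules.

In either homotopy category, there are no nonzero maps from $\mathcal F$ to exact complexes. By fact 1, every object receives a map from an object of $\mathcal F$ with exact cone. Hence $\mathcal F$ maps by an equivalence to each of the two derived categories.

Both derived tensor products are computed on $\mathcal F$. They agree there, because a tensor product of free modules has no $\beta$-torsion. Passing to compact objects and using fact 2 gives a tensor triangulated equivalence
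$$\mathcal D^{\rm perf}_{\rm fil}(R)\simeq\mathcal T,\qquad R(j)\mapsto A(j).$$
The first assertion of Theorem A now follows from (1), and the second from Theorem B. ∎

### Points and ideals

The homogeneous elements of $R[\beta]$ are the monomials $r\beta^m$. Its homogeneous primes are therefore
$$\mathfrak q[\beta]\ \subset\ \mathfrak q+(\beta),\qquad \mathfrak q\in\operatorname{Spec}R.$$
So the spectrum consists of two copies $D(\beta)$ and $V(\beta)$ of $\operatorname{Spec}R$, joined by specialization.

Gallauer's classification of ideals follows. Let $\pi X=X/(\beta-1)X$ be the underlying complex of $X\in\mathcal T$, and let $\operatorname{gr}X=X/\beta X$ be its total associated graded complex. A *Thomason subset* is a union of closed sets with quasi-compact complements.

**Corollary** ([G, Corollary 4.9]). *Pairs $\Pi\subset\Gamma$ of Thomason subsets of $\operatorname{Spec}R$ correspond bijectively, preserving inclusions, to thick tensor ideals of $\mathcal D^{\rm perf}_{\rm fil}(R)$, by*
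$$(\Pi,\Gamma)\longmapsto\{X:\operatorname{supp}_R\pi X\subset\Pi,\ \operatorname{supp}_R\operatorname{gr}X\subset\Gamma\}.$$

*Proof.* Every thick tensor ideal is radical, because $X$ is a retract of $X\otimes X^\vee\otimes X$. By [B1, Theorem 4.10], the map $Z\mapsto\{X:\operatorname{supp}X\subset Z\}$ is therefore a bijection from Thomason subsets of the spectrum to thick tensor ideals.

The kernels of $\pi(-)\otimes_Rk(\mathfrak q)$ and $\operatorname{gr}(-)\otimes_Rk(\mathfrak q)$ are primes. By (2), they correspond to $\mathfrak q[\beta]$ and $\mathfrak q+(\beta)$ respectively. So $\operatorname{supp}X$ meets $D(\beta)$ in $\operatorname{supp}_R\pi X$ and meets $V(\beta)$ in $\operatorname{supp}_R\operatorname{gr}X$.

The Thomason subsets of $\operatorname{Spec}^{\rm h}R[\beta]$ are the unions of sets $V(r_1\beta^{m_1},\dots,r_l\beta^{m_l})$. Such a set meets the two copies of $\operatorname{Spec}R$ in the pair
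$$V(r_1,\dots,r_l)\subset V(r_i:m_i=0).$$
Conversely, for a finitely generated ideal $\mathfrak a\subset R$, the sets $V(\mathfrak a[\beta])$ and $V(\mathfrak a+(\beta))$ give the pairs $(V(\mathfrak a),V(\mathfrak a))$ and $(\varnothing,V(\mathfrak a))$. Every pair $\Pi\subset\Gamma$ of Thomason subsets is a union of these. ∎

## References

[A] K. Aoki, *Tensor triangular geometry of filtered objects and sheaves*, Math. Z. 303 (2023); arXiv:2001.00319.

[B1] P. Balmer, *The spectrum of prime ideals in tensor triangulated categories*, J. Reine Angew. Math. 588 (2005), 149–168.

[B2] P. Balmer, *Spectra, spectra, spectra – tensor triangular spectra versus Zariski spectra of endomorphism rings*, Algebr. Geom. Topol. 10 (2010), 1521–1563.

[B3] P. Balmer, *On the surjectivity of the map of spectra associated to a tensor-triangulated functor*, Bull. Lond. Math. Soc. 50 (2018), 487–495.

[BS] P. Balmer and M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001), 819–834.

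[DS1] I. Dell'Ambrogio and G. Stevenson, *On the derived category of a graded commutative noetherian ring*, J. Algebra 373 (2013), 356–376.

[DS2] I. Dell'Ambrogio and G. Stevenson, *Even more spectra: tensor triangular comparison maps via graded commutative 2-rings*, Appl. Categ. Structures 22 (2014), 169–210; arXiv:1204.2185.

[DG] W. G. Dwyer and J. P. C. Greenlees, *Complete modules and torsion modules*, Amer. J. Math. 124 (2002), 199–220.

[G] M. Gallauer, *Tensor triangular geometry of filtered modules*, Algebra Number Theory 12 (2018), 1975–2003; arXiv:1708.00833.

[H] M. J. Hopkins, *Global methods in homotopy theory*, in Homotopy Theory (Durham, 1985), London Math. Soc. Lecture Note Ser. 117 (1987), 73–96.

[K] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. (4) 27 (1994), 63–102.

[KP] J. Kock and W. Pitsch, *Hochster duality in derived categories and point-free reconstruction of schemes*, Trans. Amer. Math. Soc. 369 (2017), 223–261; arXiv:1305.1503.

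[N] A. Neeman, *The chromatic tower for $D(R)$*, Topology 31 (1992), 519–532.

[S] J.-P. Schneiders, *Quasi-abelian categories and sheaves*, Mém. Soc. Math. Fr. 76 (1999).

[ScSp] J. P. Schemeil and F. Sparks, *Tate and Artin–Tate motivic tensor-triangular geometry*, arXiv:2610.40806 (2026).

[SS] P. Schapira and J.-P. Schneiders, *Derived categories of filtered objects*, Astérisque 383 (2016), 103–120.

[T] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997), 1–27.
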